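\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hp}{\mathcal{H}_+(\mathbb{R})}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Wavelet sign and phase retrieval without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the real-valued wavelets that do sign retrieval. If $\phi\in L^2(\R)$ is real-valued and integrable or bounded, then the magnitude of the continuous wavelet transform determines every real-valued square-integrable signal up to sign if and only if the numbers $r>0$ with $\widehat\phi\cdot\widehat\phi(r\,\cdot)\neq0$ are dense in $(0,\infty)$. In particular, every compactly supported real-valued wavelet does sign retrieval. We also prove that every compactly supported wavelet does phase retrieval on the Hardy space, already from an arbitrarily short interval of scales. Both results cover the Haar and Daubechies wavelets, and neither assumes any smoothness, decay or bandlimitation of the signals.
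\end{abstract}

\maketitle

\section{Introduction}
The \emph{scalogram} of a signal $f\in L^2(\R)$ is the modulus of its wavelet transform
\[
\W_\phi f(b,a):=|a|^{-\frac12}\int_\R f(x)\overline{\phi\Big(\frac{x-b}{a}\Big)}\dd x,\qquad b\in\R,\ a\in\R^*:=\R\setminus\{0\};
\]
see \cite{Dau}. The basic question of \emph{wavelet phase retrieval} is for which wavelets $\phi$ the scalogram determines $f$ up to a unimodular constant. It has two classical forms. In \emph{sign retrieval}, both $\phi$ and $f$ are real-valued. In the form that comes from audio processing \cite{MW,Wal}, the unknown lies in the Hardy space $\Hp$ of square-integrable functions without negative frequencies.

\subsection{Prior work: uniqueness from analyticity}
Mallat and Waldspurger \cite{MW} proved that the Cauchy wavelets do phase retrieval on $\Hp$, even from a discrete set of scales. Their proof uses that the Cauchy wavelet transform is a weighted holomorphic function of $b+ia$. Waldspurger \cite{Wal} remarked that a theory for relatively general wavelets ``seems out of reach''.

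Sign retrieval was established for bandlimited wavelets and exponentially decaying signals in \cite{ADGT}, and for bandlimited signals in \cite{ABW1}. Our starting point is the paper \cite{ABW2} of Alaifari, Bartolucci and Wellershoff, which makes no assumption on the real-valued signal. It shows that $\phi$ does sign retrieval if every $\W_\phi f$ is real-analytic, and that three wavelets of Poisson type do so from samples on a hyperbolic lattice. F\"uhr and Getter \cite{FG} separate the problem into retrieval at each single scale and a spectral connectedness condition, and they give a sufficient criterion for sign retrieval in any dimension.

In \cite{ABW1,ABW2,ADGT,MW} the functions $\W_\phi f(\cdot,a)$ are real-analytic. This fails for the Haar, Daubechies and spline wavelets. Their transforms can vanish on open sets, and retrieval at a single scale is impossible, as two distant bumps show.

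\subsection{Our contribution: general wavelets}
Our standing assumption on the wavelet is
\begin{equation}\label{eq:standing}
0\neq\phi\in L^2(\R)\cap L^p(\R)\quad\text{for some }p\in[1,\infty]\setminus\{2\}.
\end{equation}
Theorem~\ref{thm:scalewise} shows that, for every real-valued $\phi$ of this kind, the wavelet transforms of two real-valued signals with the same scalogram differ by a sign that depends only on the scale. From this we deduce Theorem~\ref{thm:sign}: \emph{$\phi$ does sign retrieval if and only if}
\[
\mathcal D_\phi:=\{r>0:\ \widehat\phi\cdot\widehat\phi(r\,\cdot)\text{ is not zero almost everywhere}\}
\]
\emph{is dense in $\R_+$.} The general statement uses scales of both signs. Positive scales suffice for a class that contains all compactly supported, all symmetric and all real-analytic wavelets.

Theorem~\ref{thm:phase} concerns the problem of Mallat and Waldspurger: \emph{every compactly supported wavelet does phase retrieval on $\Hp$}, and any interval of scales is enough.

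These are results about continuous measurements. Proposition~\ref{prop:lattice} shows that no finite family of compactly supported wavelets does sign retrieval on a hyperbolic lattice.

Both theorems make use of the singularities of the wavelet. A sufficiently strong singularity of $f$ at $x$ and one of $\phi$ at $t$ produce a singularity of $\W_\phi f$ along the whole line $b+at=x$. On such a line the wavelet transform is a Mellin convolution, and so it carries global information about the signal.

\subsection{Other related literature}
F\"uhr \cite{Fu} recently proved, for general dilation groups, that there exist wavelets that do phase retrieval on the whole complex space $L^2$. His wavelets are constructed to satisfy a stronger linear spanning condition, which no real-valued wavelet can satisfy. Bandlimited signals are recovered from a Morlet wavelet and a companion wavelet in \cite{LNWZ}.

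Several of our tools come from other fields. Boman and Quinto \cite{BQ} proved support theorems by combining the microlocal analysis of Radon transforms with the microlocal Holmgren theorem of H\"ormander and Kashiwara. We need a version of this method that holds along every sequence of frequencies, because a signal and a wavelet may be singular at unrelated frequencies. Lemma~\ref{lem:holmgren} adapts the known subharmonic proof of the Holmgren theorem (see \cite{Sj} and \cite[\S9.6]{H1}). The use of maximum points in Proposition~\ref{prop:cont} is modelled on the Wiman--Valiron method \cite{Hay}. The treatment of logarithmic derivatives in Proposition~\ref{prop:entire} is in the spirit of Eremenko and Sodin \cite{ES}.

\subsection*{Notation}
We write $\R_+=(0,\infty)$, $\C^\pm$ for the open upper and lower half-planes, and $D(z,r)$ for an open disc. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$. Functions in $\Hp$ are identified with their holomorphic extensions to $\C^+$. We put $\psi:=\overline\phi$ and
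\[
u_f(b,a):=\int_\R f(b+at)\psi(t)\dd t=|a|^{-\frac12}\W_\phi f(b,a).
\]
This function is continuous on $\R\times\R^*$ and is $O(|a|^{-1/2})$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Preliminaries}
\subsection{Mellin convolutions}
For $x,t\in\R$ let
\[
\mathcal L(x,t):=\{(b,a)\in\R\times\R^*:\ b+at=x\}.
\]
On this line $u_h$ equals $\int h(x+as)\psi(t+s)\dd s$.

\begin{lem}\label{lem:mellin}
Let $h\in L^2(\R_+)$ and $\varphi\in L^2(\R_+)\cap L^p(\R_+)$ with $p\ne2$. If $\int_0^\infty h(as)\varphi(s)\dd s=0$ for all $a>0$, then $h=0$ or $\varphi=0$.
\end{lem}
\begin{proof}
The functions $H(y)=e^{y/2}h(e^y)$ and $\Phi(y)=e^{y/2}\varphi(e^y)$ lie in $L^2(\R)$, and the hypothesis says that $\widehat H(\eta)\widehat\Phi(-\eta)=0$ almost everywhere. By H\"older's inequality, $e^{\varepsilon|y|}\Phi$ is integrable on one of the two half-lines for some $\varepsilon>0$. Hence $\widehat\Phi$ is the sum of a Hardy function of a half-plane and a function holomorphic in a strip around $\R$. By Privalov's uniqueness theorem, either $\Phi=0$ or $\widehat\Phi\neq0$ almost everywhere.
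\end{proof}

\subsection{Persistent singularities}
For $w\in L^2(\R^d)$ and $\lambda\geq1$ let
\[
T_\lambda w(x,\xi):=\int_{\R^d}w(y)e^{-i\lambda\xi\cdot y-\lambda|y-x|^2/2}\dd y.
\]
With $d(x):=\operatorname{dist}(x,\supp w)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:fbi}
|T_\lambda w(x,\xi)|\leq Ce^{-(\lambda-1)d(x)^2/2}.
\end{equation}

\begin{dfn}
Let $\Sigma(w)$ be the set of points $(x,\xi)$ such that
\[
\lim_{\lambda\to\infty}\lambda^{-1}\log\sup_U|T_\lambda w|=0
\]
for every neighbourhood $U$ of $(x,\xi)$. In dimension one, let $\sigma(w)$ be the set of all $x$ with $(x,\xi)\in\Sigma(w)$ for every $\xi\neq0$.
\end{dfn}

With an upper limit in place of the limit, this would describe the analytic wave front set. By \eqref{eq:fbi}, $(x,\xi)\in\Sigma(w)$ implies $x\in\supp w$. Since we require a limit, we also have
\begin{equation}\label{eq:tensor}
(x,t;\xi,\tau)\in\Sigma(h\otimes\psi)\iff(x,\xi)\in\Sigma(h)\text{ and }(t,\tau)\in\Sigma(\psi).
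\end{equation}

\begin{lem}\label{lem:holmgren}
Suppose that $w\in L^2(\R^d)$ vanishes on an open ball $B$ and that $x_0\in\partial B\cap\supp w$. Let $\nu$ be the outer unit normal of $B$ at $x_0$. Then $(x_0,\xi_0\nu)\in\Sigma(w)$ for every $\xi_0\in\R$.
\end{lem}
\begin{proof}
Assume that $x_0=0$, and let $\rho$ be the radius of $B$. If the claim fails, then $|T_{\lambda_n}w|\leq e^{-c\lambda_n}$ near $(0,\xi_0\nu)$ for a sequence $\lambda_n\to\infty$. The entire functions $E_n(z)=\int w(y)e^{-\lambda_n(z-y)^2/2}\dd y$ satisfy
\[
|E_n(x-i\xi)|=e^{\lambda_n|\xi|^2/2}|T_{\lambda_n}w(x,\xi)|.
\]
Let $V$ be the upper semicontinuous regularization of $\limsup\lambda_n^{-1}\log|E_n|$. It is plurisubharmonic or identically $-\infty$.

By \eqref{eq:fbi}, the subharmonic function $v(\zeta)=V(\zeta\nu)+\frac12\re(\zeta^2)$ satisfies $v\leq\frac12(\re\zeta)^2$ on $\C$ and $v\leq0$ on the strip $-\rho\leq\re\zeta\leq0$. Moreover, $v\leq-c/2$ near $-i\xi_0$. Comparison with harmonic measure in the strip gives $v(\zeta)\leq-c'|\re\zeta|$ for small $\zeta$ with $\re\zeta\leq0$. The mean of $v$ over a small circle about $0$ is therefore negative, and so $V(0)=v(0)<0$.

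Thus $V<0$ near $0$, and $\lambda_n^{d/2}E_n(x)\to0$ for real $x$ near $0$. But $\lambda_n^{d/2}E_n\to(2\pi)^{d/2}w$ in $L^2(\R^d)$. This contradicts $0\in\supp w$.
\end{proof}

\subsection{Lines in the support of a wavelet transform}
The function $u_h$ is the Radon transform of $h\otimes\psi$. This leads to the following correspondence.

\begin{lem}\label{lem:radon}
Let $h\in L^2(\R)$, $a_0\neq0$, $\xi_0\ne0$ and $x_0=b_0+a_0t_0$. Let $\chi\in C_c^\infty(\R\times\R^*)$ be equal to $1$ near $(b_0,a_0)$. Then
\[
P:=(b_0,a_0;\xi_0,t_0\xi_0)\in\Sigma(\chi u_h)\iff P':=(x_0,t_0;\xi_0,-a_0\xi_0)\in\Sigma(h\otimes\psi).
\]
\end{lem}
\begin{proof}
We work along a sequence $\lambda\to\infty$, and \emph{small} means $O(e^{-c\lambda})$ for some $c>0$. Call a family $\varphi=(\varphi_\lambda)$ of Schwartz functions on $\R^2$ \emph{tempered} if each Schwartz seminorm grows at most polynomially in $\lambda$. If a tempered family is uniformly small on a half-plane or outside a disc, then by interpolation so are its derivatives, multiplied by any polynomial.

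A tempered family is a \emph{$\delta$-packet} at $(y_0,\eta_0)$ if $\varphi(y)$ is uniformly small for $|y-y_0|\geq\delta$ and $\widehat\varphi(\lambda\eta)$ is uniformly small for $|\eta-\eta_0|\geq\delta$. Up to powers of $\lambda$, the operator $T_\lambda$ is an isometry, and the marginals of $|T_\lambda\varphi|^2$ are Gaussian means of $|\varphi|^2$ and $|\widehat\varphi(\lambda\cdot)|^2$. Consequently:
\begin{itemize}
\item[($*$)] If $T_\lambda w$ is uniformly small within distance $3\delta$ of $(y_0,\eta_0)$, then $\langle w,\varphi\rangle$ is small for every $\delta$-packet $\varphi$ at $(y_0,\eta_0)$.
\end{itemize}

By Fubini's theorem,
\begin{equation}\label{eq:dual}
\langle u_h,\varphi\rangle=\langle h\otimes\psi,\Phi\rangle,\qquad\Phi(x,t):=\int_\R\varphi(x-at,a)\dd a.
\end{equation}
Denoting the Fourier transform in the first variable by a tilde, we have
\begin{equation}\label{eq:slice}
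\widetilde\Phi(\xi,t)=\widehat\varphi(\xi,t\xi),\qquad\widehat\Phi(\xi,\tau)=2\pi|\xi|^{-1}\widetilde\varphi(\xi,-\tau/\xi).
\end{equation}
Let $\delta<\min(1,|\xi_0|/4)$, and let $\mathcal P$ be the class of tempered families with $\widetilde\varphi(\xi,\cdot)=0$ for $|\xi/\lambda-\xi_0|>2\delta$. By \eqref{eq:slice}, the map $\varphi\mapsto\Phi$ is a bijection of $\mathcal P$, with inverse
\begin{equation}\label{eq:inverse}
\varphi(b,a)=\frac{\operatorname{sgn}\xi_0}{2\pi i}\int_\R\partial_x\Phi(b+at,t)\dd t.
\end{equation}

Suppose that $\varphi\in\mathcal P$ is a $\delta$-packet at $P$. The first identity in \eqref{eq:slice} shows that $\Phi$ is small for $|t-t_0|\geq C\delta$. The second shows that $\widehat\Phi(\lambda\cdot)$ is small at distance at least $C\delta$ from $(\xi_0,-a_0\xi_0)$. If $|t-t_0|\leq C\delta$ and $|x-x_0|\geq C'\delta$, then the line of integration in \eqref{eq:dual} misses the $\delta$-disc about $(b_0,a_0)$, so $\Phi(x,t)$ is small. Hence $\Phi$ is a $C''\delta$-packet at $P'$, with $C''$ independent of $\delta$. The same three observations, with \eqref{eq:inverse} in place of \eqref{eq:dual}, show that the inverse map takes $\delta$-packets at $P'$ to $C''\delta$-packets at $P$.

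Now let $P'\notin\Sigma(h\otimes\psi)$, and choose the sequence so that $T_\lambda(h\otimes\psi)$ is uniformly small near $P'$. The maximum of $|T_\lambda(\chi u_h)|$ on the closed $\delta/2$-ball about $P$ equals $|\langle\chi u_h,\varphi_\lambda\rangle|$ for Gaussians $\varphi_\lambda$ that form a $\delta$-packet at $P$. Take $\delta$ close to $0$. At the cost of small errors we may remove $\chi$ and apply a smooth frequency cut-off that puts $\varphi$ in $\mathcal P$. By \eqref{eq:dual} and ($*$), the maximum is small, so $P\notin\Sigma(\chi u_h)$. The converse follows in the same way, starting from Gaussians $\Phi_\lambda$ near $P'$ and using the inverse map.
\end{proof}

\begin{prop}\label{prop:lines}
Let $h\in L^2(\R)$.
\begin{itemize}
\item[(i)] If $x\in\sigma(h)$ and $t\in\sigma(\psi)$, then $\mathcal L(x,t)\subseteq\supp u_h$.
\item[(ii)] Suppose that $u_h(b_1,a_0)\neq0$ and that $u_h$ vanishes near $(b_2,a_0)$. Then for every $\varepsilon>0$ there are $x\in\sigma(h)$ and $t\in\sigma(\psi)$ such that $\mathcal L(x,t)$ passes within distance $\varepsilon$ of the segment joining these two points.
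\end{itemize}
\end{prop}
\begin{proof}
Item (i) follows from \eqref{eq:tensor} and Lemma~\ref{lem:radon}.

For (ii), let $B_s$, $0\le s\le1$, be the closed disc with centre $(b_2+s(b_1-b_2),a_0)$ and radius $\varepsilon(1-s/2)$. We may assume that $\varepsilon<|a_0|$ and that $B_0$ misses $\supp u_h$. Take the first $s$ for which $B_s$ meets $\supp u_h$, say at $(b,a)$. The interior points of $B_s$ lie in earlier discs. So do its top and bottom points, because the radius decreases linearly. Hence $(b,a)\in\partial B_s$, and the normal there is a multiple of $(1,t)$ for some $t\in\R$. Lemmas~\ref{lem:holmgren} and~\ref{lem:radon} and \eqref{eq:tensor} give $b+at\in\sigma(h)$ and $t\in\sigma(\psi)$.
\end{proof}

\subsection{A continuation principle}
In this subsection we assume that
\begin{equation}\label{eq:unit}
0\in\supp\psi\subseteq[0,1].
\end{equation}
If $f$ is holomorphic on an open convex set $\Delta\subseteq\C$, then the integral $u_f(b,a)$ is holomorphic on $\{(b,a)\in\C^2: b,\,b+a\in\Delta\}$. The dot below is the bilinear product on $\C^2$.

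\begin{prop}\label{prop:cont}
Let $\ff\colon\Delta\to\C^2$ be holomorphic on an open disc, and let $b_0\in\partial\Delta$ and $b_0+a_0\in\Delta$. Let $A$ be a $\C^2$-valued holomorphic function near $(b_0,a_0)$ such that the two components of $A(b_0,\cdot)$ are linearly independent. If $A\cdot u_\ff=0$ at all points near $(b_0,a_0)$ with $b\in\Delta$, then $\ff$ extends holomorphically across $b_0$.
\end{prop}
\begin{proof}
After an affine change of the complex variable, $b_0=0$ and $\Delta=D(R,R)$. After a further dilation, there is a disc $U$ about $a_0$ such that $A$ is bounded and holomorphic on $D(0,20)\times U$, the identity holds there for $b\in\Delta$, and $D(a,20)\subseteq\Delta$ for $a\in U$. In particular, $\re a>0$ on $U$.

Suppose that $\ff$ does not extend across $0$, and put $\ff_k=\ff^{(k)}/k!$. The Taylor series at $1$ then has radius $1$, so $|\ff_\lambda(1)|=e^{o(\lambda)}$ along a sequence of integers $\lambda\to\infty$. Let $d(z)=\operatorname{dist}(z,\partial\Delta)$. Cauchy's estimates give
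\begin{equation}\label{eq:cauchy}
|\ff_k(z)|\leq e^{o(\lambda)}d(z)^{-k},
\end{equation}
uniformly for $0\leq k\leq\lambda$ and $z$ in a compact subset of $\Delta$.

\emph{Step 1: a maximum point for the signal.}
For $|z-1|\leq\frac12$ we have $|z|/d(z)\leq e^{C_0|z-1|^2}$ with some constant $C_0$. Choose $(k,z)$, depending on $\lambda$, to maximize
\[
2^{k-\lambda}e^{-(C_0+1)\lambda|z-1|^2}|z^k\ff_k(z)|,\qquad 0\leq k\leq\lambda,\quad|z-1|\leq\tfrac12.
\]
This expression equals $e^{o(\lambda)}$ at $(\lambda,1)$ and is at most $e^{o(\lambda)}2^{k-\lambda}e^{-\lambda|z-1|^2}$. Hence $k/\lambda\to1$, $z\to1$ and $N:=|\ff_k(z)|=e^{o(\lambda)}$. Put
\[
\zeta=\frac kz-2(C_0+1)\lambda\,\overline{(z-1)},\qquad\HH_j(w)=N^{-1}e^{\zeta w}\ff_{k-j}(z+w),\quad0\leq j\leq k.
\]
Then $\zeta/\lambda\to1$. Maximality and the bound $|1+w/z|^{-k}\leq|e^{-kw/z}|e^{Ck|w|^2}$ give, with a constant $M>0$,
\begin{equation}\label{eq:H}
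|\HH_j(w)|\leq3^je^{M\lambda|w|^2},\qquad|w|\leq\tfrac14.
\end{equation}
Along a subsequence, $\HH_0(0)$ converges to a unit vector $\mathbf v$. We have $\HH_j'=\zeta\HH_j+(k-j+1)\HH_{j-1}$, and \eqref{eq:H} gives $\HH_j'(0)=O(\sqrt\lambda)$ for fixed $j$. By induction,
\begin{equation}\label{eq:Hlimit}
\HH_j(0)\to(-1)^j\mathbf v.
\end{equation}
We shall prove that $A(0,a)\cdot\mathbf v=0$ for all $a\in U$, which contradicts the hypothesis.

\emph{Step 2: a maximum point for the wavelet.}
Fix $a\in U$ and a small $\varepsilon>0$. Choose $r\in(0,1)$ with $r\leq\varepsilon\re a$ and $32e^M|a|r\leq1$, and let $\Psi(\tau)=\int_0^re^{-\tau t}\psi(t)\dd t$. This function is bounded for $\re\tau\geq0$, and
\begin{equation}\label{eq:laplace}
\max_{\lambda K}|\Psi|=e^{o(\lambda)}
\end{equation}
for every closed disc $K$ in the open right half-plane. Indeed, suppose that $|\Psi|\leq e^{-c\lambda}$ on $\lambda K$ along a subsequence. The harmonic measure of $\partial K$ in the half-plane with $K$ removed is at least $c'\re\tau$ near $0$. The two-constants theorem then gives $|\Psi(\tau)|\leq Ce^{-cc'\re\tau}$ on the whole half-plane. By the Paley--Wiener theorem this contradicts $0\in\supp\psi$.

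Choose $\tau\in\C$ to maximize $|\Psi(\tau)|e^{-\varepsilon|\tau-a\zeta|^2/\lambda}$. For $\re\tau\leq0$ this expression is exponentially small in $\lambda$, because $|\Psi(\tau)|\le Ce^{r|\re\tau|}$ and $r\leq\varepsilon\re a$. So \eqref{eq:laplace} implies that $\tau/\lambda\to a$ and $|\Psi(\tau)|=e^{o(\lambda)}$. Put
\[
a'=\frac\tau\zeta,\qquad\gamma=-\frac{2\varepsilon}{\lambda}\overline{(\tau-a\zeta)},\qquad\dd\mu(t)=\frac{e^{-\tau t}\psi(t)}{\Psi(\tau)}\mathbf 1_{[0,r]}(t)\dd t.
\]
Then $a'\to a$ and $\gamma\to0$, and maximality says that
\[
\Big|\int e^{-s(t-\gamma)}\dd\mu(t)\Big|\leq e^{\varepsilon|s|^2/\lambda},\qquad s\in\C.
\]
The moments $\mu_m=\int(t-\gamma)^m\dd\mu(t)$ therefore satisfy
\[
\mu_0=1,\qquad|\mu_m|\leq(e^2\varepsilon m/\lambda)^{m/2},\qquad|\mu_m|\leq e^{o(\lambda)}(2r)^m.
\]
The first bound is Cauchy's estimate on $|s|=\sqrt{m\lambda/\varepsilon}$, and the second is the trivial one.

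By \eqref{eq:H}, the $m$-th Taylor coefficient of $\HH_j$ is at most $3^j(e^{2M}\lambda/m)^{m/2}$ for $1\le m\leq\lambda/16$, and at most $3^j(4e^M)^m$ for $m>\lambda/16$. We use the first moment bound in the first range and the second in the second range. Summing two geometric series, we obtain
\begin{equation}\label{eq:average}
\Big|\int\HH_j\big(a'(t-\gamma)\big)\dd\mu(t)-\HH_j(0)\Big|\leq3^j\big(C\sqrt\varepsilon+o(1)\big),
\end{equation}
uniformly in $j$, with $C$ independent of $\varepsilon$.

\emph{Step 3: passing to the limit.}
Let $b=z-a'\gamma$, so that $b\to1$. Taking the $k$-th Taylor coefficient of $A\cdot u_\ff$ in the first variable at $(b,a')$ gives
\[
\sum_{j=0}^k\frac{\partial_b^jA(b,a')}{j!}\cdot\int_0^1\ff_{k-j}(b+a't)\psi(t)\dd t=0.
\]
The first factor is $O(10^{-j})$. The function $d$ is concave on $\Delta$, with $d(1)=1$ and $d(1+a)\ge19$. Hence $d(b+a't)\geq1+r$ for $r\leq t\leq1$ and large $\lambda$. By \eqref{eq:cauchy}, the total contribution of $[r,1]$ is exponentially small. The integral over $[0,r]$ equals
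\[
Ne^{\tau\gamma}\Psi(\tau)\int\HH_j\big(a'(t-\gamma)\big)\dd\mu(t),
\]
and the factor in front has modulus $e^{o(\lambda)}$. We divide by this factor and let $\lambda\to\infty$. By \eqref{eq:Hlimit}, \eqref{eq:average} and dominated convergence,
\[
|A(0,a)\cdot\mathbf v|=\Big|\sum_{j\geq0}\frac{(-1)^j}{j!}\partial_b^jA(1,a)\cdot\mathbf v\Big|\leq C\sqrt\varepsilon.
\]
Since $\mathbf v$ depends on neither $a$ nor $\varepsilon$, this completes the proof.
\end{proof}

\subsection{Entire functions in the Hardy space}
We use the following classical fact; see \cite[\S16.1]{H2}, and \cite[\S4.1]{H1} for the gradients. Let $H\not\equiv0$ be holomorphic on $\C^+$ and bounded for $\im z\geq1$. Then there is a number $\xi\geq0$ such that, as $r\to\infty$,
\begin{equation}\label{eq:scaling}
r^{-1}\log|H(rz)|\to-\xi\im z\quad\text{and}\quad(H'/H)(rz)\to i\xi\qquad\text{in }L^1_{\rm loc}(\C^+).
\end{equation}
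If $H\in\Hp$ is bandlimited, then $\xi=\min\supp\widehat H$, and the same limits hold in $\C^-$ with $\xi=\max\supp\widehat H$.

\begin{prop}\label{prop:entire}
Let $f,g\in\Hp$ be entire, and let $\ell\geq0$, $n\geq2$ and $\kappa\in\C\setminus\{0\}$. Suppose that $F=f^{(\ell)}$ and $G=g^{(\ell)}$ satisfy
\begin{equation}\label{eq:ode}
|F|=|G|\quad\text{and}\quad\re\big[\kappa(F^{(n)}\overline F-G^{(n)}\overline G)\big]=0\qquad\text{on }\R.
\end{equation}
Then $f$ and $g$ are linearly dependent.
\end{prop}
\begin{proof}
Suppose that they are not. Then $F$ and $G$ are linearly independent too, so $\rho=F/G$ is not constant and $W=F'G-FG'\not\equiv0$. After a real translation, $F$, $G$ and $W$ do not vanish at $0$. In this proof $H$ denotes any of these three functions, and $l_H=H'/H$.

\emph{Step 1: a pointwise inequality.} Put $s=\rho''/\rho'=l_W-2l_G$ and
\[
Q=\frac{F^{(n)}/F-G^{(n)}/G}{\rho'/\rho}=\sum_{j=1}^n\binom nj\frac{\rho^{(j)}}{\rho'}\frac{G^{(n-j)}}G.
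\]
By \eqref{eq:ode}, $\overline{\rho(\bar z)}=1/\rho(z)$, and $\kappa Q$ is real on $\R$. Hence
\begin{equation}\label{eq:symmetry}
s(z)=\overline{(l_W-2l_F)(\bar z)},\qquad|Q(z)|=|Q(\bar z)|,
\end{equation}
and $|l_F-l_G|=|\rho'/\rho|$ is also invariant under $z\mapsto\bar z$. Let
\[
m=\sum_H|l_H|,\qquad E=\sum_H\sum_{j=2}^n|l_H^{(j-1)}|^{1/j}.
\]
We expand $\rho^{(j)}/\rho'$ and $G^{(n-j)}/G$ as polynomials in $s$, $l_G$ and their derivatives, and collect the terms without derivatives. This gives
\begin{equation}\label{eq:Q}
\Big|Q-\sum_{j=0}^{n-1}l_G^{\,j}(l_G+s)^{n-1-j}\Big|\leq CE\,(|l_G|+|s|+E)^{n-2}.
\end{equation}
It follows that $|Q|^{1/(n-1)}\leq C(m+E)$ and $|l_G|\leq C(|s|+E+|Q|^{1/(n-1)})$. Combining these bounds with the symmetries above, we find
\begin{equation}\label{eq:pointwise}
m(z)\leq C\big(E(z)+E(\bar z)+m(\bar z)\big).
\end{equation}

\emph{Step 2: $f$ and $g$ are bandlimited.} Define
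\[
X(r)=1+r^{-1}\log^+\max_{|z|\leq r}(|F|+|G|+|W|).
\]
Let $r\geq1$ and $0<\theta<1$, and put $Y=X((1+\theta)r)$ and $B=D(0,1+\theta/2)$. We write $\lesssim$ for an inequality up to a factor $C\theta^{-C}$. The differentiated Poisson--Jensen formula and Jensen's formula give
\[
r^j|l_H^{(j-1)}(rz)|\lesssim rY+\sum_\nu|z-z_\nu|^{-j},\qquad z\in B,\quad1\leq j\leq n,
\]
where the number of points $z_\nu$ is $\lesssim rY$. The function $|z|^{-3/2}$ is locally integrable in the plane, and $(\sum x_\nu^j)^{1/j}\leq(\sum x_\nu^{3/2})^{2/3}$ for $x_\nu\ge0$ and $j\geq2$. Therefore
\begin{equation}\label{eq:means}
\|m(r\,\cdot)\|_{L^{3/2}(B)}\lesssim Y,\qquad\|E(r\,\cdot)\|_{L^1(B)}\lesssim r^{-1/3}Y^{2/3}.
\end{equation}

In the upper half-plane there is a better bound. Let $V(z)=r^{-1}\log|H(rz)|$ and $0<\delta\leq1$. Since $f,g\in\Hp$, we have $V\leq C\log(2/\delta)$ for $\im z\geq\delta/2$. By \eqref{eq:scaling}, $V$ is bounded in $L^1_{\rm loc}(\C^+)$ uniformly in $r$. In particular, $V\geq-C$ at some point of $D(5i,1)$. The Poisson inequality at that point gives
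\[
\int_{-3}^3|V(x+iy)|\dd x\leq C\log(2/\delta),\qquad\delta/2\leq y\leq3.
\]
On a disc $D$ of radius $\delta/4$, a subharmonic function satisfies $\int_D|\nabla V|\leq C\delta^{-1}\int_{2D}|V|$. As $|\nabla V|=|l_H(r\,\cdot)|$, the integral of $m(r\,\cdot)$ over $B\cap\{\im z>\delta\}$ is at most $C\delta^{-2}$.

We now use \eqref{eq:pointwise} for $\im z<-\delta$ and H\"older's inequality for $|\im z|\leq\delta$. With \eqref{eq:means} and the choice $\delta=Y^{-3/7}$, we get
\[
\|m(r\,\cdot)\|_{L^1(B)}\lesssim Y^{2/3}+\delta^{1/3}Y+\delta^{-2}\lesssim Y^{6/7}.
\]
Since $V$ is bounded in $L^1(D(i/2,1/4))$, the Poincar\'e inequality gives $\|V\|_{L^1(B)}\lesssim Y^{6/7}$. By the sub-mean value property,
\[
X(r)\leq C\theta^{-C}X\big((1+\theta)r\big)^{6/7}.
\]
We iterate this with $\theta=2^{-1},2^{-2},\dots$. The radii stay below $3r$, and $\sum_jj(6/7)^j<\infty$. Hence $X(r)\leq C$ for all $r\geq1$. So $f$ and $g$ have exponential type, and they are bandlimited by the Paley--Wiener theorem. Moreover, $E(r\,\cdot)\to0$ in $L^1(D(0,1))$ by \eqref{eq:means}.

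\emph{Step 3: comparing the ends of the spectrum.}
The hypotheses are preserved if $(f,g)$ is replaced by $(f+tg,g+tf)$ with $0<t<1$. For all but finitely many $t$, the spectra of these two functions have the same convex hull. We may thus assume that $\supp\widehat F$ and $\supp\widehat G$ both have convex hull $[\xi_0,\xi_1]$, where $\xi_0\geq0$. The convex hull $[\eta_0,\eta_1]$ of the spectrum of $W\in L^2(\R)$ satisfies $2\xi_0\leq\eta_0<\eta_1$.

Evaluate \eqref{eq:symmetry} and \eqref{eq:Q} at $rz$ and $r\bar z$, and let $r\to\infty$ along a sequence for which the limits above hold almost everywhere. The first identity in \eqref{eq:symmetry} gives
\[
d:=\eta_0-2\xi_0=2\xi_1-\eta_1,\qquad\text{so that}\qquad0\leq d<\xi_1-\xi_0.
\]
The second gives
\[
\sum_{j=0}^{n-1}\xi_0^j(\xi_0+d)^{n-1-j}=\sum_{j=0}^{n-1}(\xi_1-d)^j\xi_1^{n-1-j}.
\]
This is impossible, because $0\leq\xi_0<\xi_1-d$, $\xi_0+d<\xi_1$ and $n\geq2$.
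\end{proof}

\section{Main Results: Uniqueness without Analyticity}
\subsection{Wavelet sign retrieval}
We first show that the only possible ambiguity is a sign that depends on the scale.

\begin{thm}\label{thm:scalewise}
Let $\phi$ be real-valued and satisfy \eqref{eq:standing}, and let $f,g\in L^2(\R,\R)$. If $|\W_\phi f|=|\W_\phi g|$ on $\R\times\R^*$, then for every $a\in\R^*$
\[
\W_\phi f(\cdot,a)=\W_\phi g(\cdot,a)\qquad\text{or}\qquad\W_\phi f(\cdot,a)=-\W_\phi g(\cdot,a).
\]
The same holds with $\R_+$ in place of $\R^*$ in each of the following cases:
\begin{itemize}
\item[(a)] $\phi$ is even or odd about some point;
\item[(b)] $\phi$ vanishes on a half-line;
\item[(c)] $\phi$ is real-analytic;
\item[(d)] $e^{\varepsilon|\cdot|}\phi$ and $e^{\varepsilon|\cdot|}\phi'$ lie in $L^2(\R)$ for some $\varepsilon>0$.
\end{itemize}
\end{thm}
\begin{proof}
Let $h_1=f+g$, $h_2=f-g$, $u=u_{h_1}$ and $v=u_{h_2}$, so that $uv=0$. If the conclusion fails, then $u(b_1,a_0)\neq0$ and $v(b_2,a_0)\neq0$ for some $a_0,b_1,b_2$. By continuity, $u$ vanishes near every point where $v\ne0$, and $v$ vanishes on $\supp u$. Proposition~\ref{prop:lines} shows that $\sigma(h_1)$ and $\sigma(\psi)$ are not empty, and that
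\begin{equation}\label{eq:line}
\int_\R h_2(x+as)\psi(t+s)\dd s=0,\qquad x\in\sigma(h_1),\ t\in\sigma(\psi),
\end{equation}
for all scales $a$ under consideration.

Suppose first that these are all $a\neq0$. Adding and subtracting the equations for $a$ and $-a$ separates the even and odd parts of $h_2(x+\cdot)$ and $\psi(t+\cdot)$. By Lemma~\ref{lem:mellin}, one of the two even parts vanishes, and so does one of the two odd parts. Thus one of these functions is even and the other is odd. The modulus of a non-zero function in $L^2(\R)$ has at most one centre of symmetry. Hence $\sigma(h_1)=\{x\}$ and $\sigma(\psi)=\{t\}$ are single points. The parities also give
\[
v(x-at+y,a)=-v(x-at-y,a),\qquad y\in\R.
\]
After moving $b_1$ slightly and reflecting $b_2$ if necessary, we may therefore assume that $(b_1,a_0)$ and $(b_2,a_0)$ lie strictly on the same side of $\mathcal L(x,t)$. This contradicts Proposition~\ref{prop:lines}(ii).

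Now suppose that only positive scales are given.

(a) If $t_0$ is the centre of symmetry, then $|u_h(b,-a)|=|u_h(b-2at_0,a)|$ for all $h$. So the negative scales are known as well.

(b) After reflecting and translating, we may assume that $\min\supp\psi=0$. Then $0\in\sigma(\psi)$ by Lemma~\ref{lem:holmgren}. Exchanging $h_1$ and $h_2$ if necessary, assume that $b_1<b_2$. Choose $\varepsilon>0$ with $v(b_2+\varepsilon,a_0)\neq0$, and take $x$ and $t\geq0$ from Proposition~\ref{prop:lines}(ii). Equation \eqref{eq:line} for the pair $(x,0)$ and Lemma~\ref{lem:mellin} give $h_2=0$ on $(x,\infty)$. If $t>0$, the equation for $(x,t)$ then gives $h_2=0$ on $(-\infty,x)$, which is impossible. So $t=0$, and hence $x\leq b_2+\varepsilon$. But then $v(b_2+\varepsilon,a_0)=0$, a contradiction.

(c) Deforming the contour of integration near $t$ into $\C^-$ shows that $T_\lambda\psi$ is exponentially small near $(t,1)$, for every $t$. Hence $\sigma(\psi)$ is empty, a contradiction.

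(d) By (b), we may assume that $\psi$ vanishes on no half-line. The derivative $\partial_bv$ is continuous and vanishes on the open set $\{u\neq0\}$, hence on $\supp u$. So \eqref{eq:line} also holds with $\psi'$ in place of $\psi$. Fix $x\in\sigma(h_1)$ and $t\in\sigma(\psi)$. For $\re s>\frac12$ let
\[
M_\pm(s)=\int_0^\infty\psi(t\pm y)y^{s-1}\dd y,
\]
and define $N_\pm$ in the same way from $\psi'$. As in Lemma~\ref{lem:mellin}, the two equations become a linear system on the line $\re s=\frac12$ for the Mellin transforms of $h_2(x\pm\cdot)$. Its determinant $M_+N_--M_-N_+$ vanishes on a set of positive measure, and therefore identically. Since $N_\pm(s+1)=\mp sM_\pm(s)$, we obtain
\[
M_+(s+1)M_-(s)=-M_-(s+1)M_+(s).
\]
Choose $s>1$ such that $M_\pm(s+k)\neq0$ for all integers $k\geq0$. Then all moments of the non-zero function
\[
y\mapsto\psi(t+y)|y|^{s-1}\Big(\frac{\mathbf 1_{y>0}}{M_+(s)}-\frac{\mathbf 1_{y<0}}{M_-(s)}\Big)
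\]
vanish. This is impossible, because its Fourier transform is holomorphic in a strip.
\end{proof}

\begin{thm}\label{thm:sign}
Let $\phi$ be real-valued and satisfy \eqref{eq:standing}. The following are equivalent:
\begin{itemize}
\item[(i)] every $f\in L^2(\R,\R)$ is determined up to a global sign by $|\W_\phi f|$ on $\R\times\R^*$;
\item[(ii)] $\mathcal D_\phi$ is dense in $\R_+$.
\end{itemize}
In the cases \textup{(a)--(d)} of Theorem~\ref{thm:scalewise}, one may replace $\R^*$ by $\R_+$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:scalewise}, item (i) fails if and only if there are non-zero $h_1,h_2\in L^2(\R,\R)$ for which the sets $I_j=\{a>0:\W_\phi h_j(\cdot,a)\not\equiv0\}$ are disjoint. Negative scales give no further condition, because $|\widehat\phi|$ is even.

Let $S$, $E_1$ and $E_2$ be the sets of positive Lebesgue density points of $\{\widehat\phi\neq0\}$, $\{\widehat h_1\neq0\}$ and $\{\widehat h_2\neq0\}$. Two measurable sets intersect in positive measure exactly when they have a common density point. In the notation of quotient sets, it follows that $\mathcal D_\phi=S/S$ and $I_j=S/E_j$, and that $E_1/E_2$ is open and non-empty. Hence
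\[
I_1\cap I_2=\emptyset\iff(E_1/E_2)\cap\mathcal D_\phi=\emptyset.
\]
This cannot happen if $\mathcal D_\phi$ is dense. If $\mathcal D_\phi$ is not dense, it happens for suitable short intervals $E_j$ and $\widehat h_j=\mathbf 1_{E_j\cup(-E_j)}$.
\end{proof}

\begin{ex}
If $\widehat\phi\neq0$ almost everywhere, then $\mathcal D_\phi=\R_+$. So every non-zero compactly supported $\phi\in L^2(\R,\R)$ does sign retrieval from positive scales. This includes the Haar and Daubechies wavelets, the coiflets and the compactly supported spline wavelets. The same conclusion holds for the Battle--Lemari\'e, Str\"omberg, Mexican hat and Poisson wavelets. For the Meyer and Shannon wavelets $\mathcal D_\phi$ is bounded, and sign retrieval fails.
\end{ex}

\subsection{Wavelet phase retrieval}
We turn to complex-valued signals. Here the wavelet may be complex-valued too.

\begin{thm}\label{thm:phase}
Let $0\neq\phi\in L^2(\R)$ have compact support, and let $I\subseteq\R_+$ be a non-empty open interval. For $f,g\in\Hp$, the following are equivalent:
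\begin{itemize}
\item[(i)] $f=e^{i\theta}g$ for some $\theta\in\R$;
\item[(ii)] $|\W_\phi f|=|\W_\phi g|$ on $\R\times I$.
\end{itemize}
\end{thm}
\begin{proof}
Only the implication from (ii) to (i) needs proof. Translating and dilating $\phi$ maps horizontal strips to horizontal strips, so we may assume \eqref{eq:unit}.

Arc length on a segment is a Carleson measure. Hence $|u_h(b,a)|\leq C|a|^{-1/2}\|h\|_2$ whenever $h\in\Hp$, $a\neq0$ and $b,b+a\in\overline{\C^+}$. Approximating $h$ by $h(\cdot+i\varepsilon)$, we see that $u_h$ is continuous on this set. For each $b\in\overline{\C^+}$, the function $u_h(b,\cdot)$ is holomorphic where $b+a\in\C^+$. Moreover,
\begin{equation}\label{eq:nonzero}
u_h(b,\cdot)\not\equiv0\qquad\text{if }h\neq0.
\end{equation}
Otherwise Lemma~\ref{lem:mellin} would show that the Hardy function $h$ vanishes on $b+\R_+$. By boundary uniqueness, $u_h(b,\cdot)$ cannot vanish on all of $I$ either.

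If $f$ and $g$ are linearly dependent, (i) now follows. We assume that they are independent and derive a contradiction.

\emph{Step 1: $f$ and $g$ are analytic on $\R$.}
Fix $b_0\in\R$, and choose $a_1\in I$ with $u_g(b_0,a_1)\neq0$. Near $(b_0,a_1)$, the quotient $R=u_f/u_g$ is holomorphic for $b,a\in\C^+$. It is continuous up to the real points, where $|R|=1$. By the edge-of-the-wedge theorem \cite{Ru}, applied to $R$ and $1/\overline{R(\bar b,\bar a)}$, it extends holomorphically to a neighbourhood of $(b_0,a_1)$ in $\C^2$.

The function $R(b_0,\cdot)$ is not constant, by \eqref{eq:nonzero} for linear combinations of $f$ and $g$. Let $a_0=a_1+i\varepsilon$ with $\varepsilon>0$ small, and let $\Delta\subseteq\C^+$ be a disc that is tangent to $\R$ at $b_0$ and contains $b_0+a_0$. Proposition~\ref{prop:cont}, with $\ff=(f,g)$ and $A=(1,-R)$, shows that $f$ and $g$ extend across $b_0$.

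It follows that $u_f$ and $u_g$ are real-analytic on $\R^2$, so $|u_f|=|u_g|$ on all of $\R^2$.

\emph{Step 2: $f$ and $g$ are entire.}
Otherwise the disc of convergence $\Delta$ of the Taylor series of $(f,g)$ at $0$ has a singular boundary point $b_0$. By Step 1, $b_0\in\C^-$. With $u^*(b,a):=\overline{u(\bar b,\bar a)}$, analytic continuation gives
\[
u_f^*u_f-u_g^*u_g=0\qquad\text{for }b,\,b+a\in\Delta.
\]
Let $a_0=-b_0/2$. Both $\bar b_0$ and $\bar b_0+\bar a_0$ lie in $\C^+$, so $A=(u_f^*,-u_g^*)$ is holomorphic near $(b_0,a_0)$. The components of $A(b_0,\cdot)$ are linearly independent by \eqref{eq:nonzero}. Proposition~\ref{prop:cont} shows that $b_0$ is not singular, a contradiction.

\emph{Step 3: expansion at scale zero.}
Near $z=0$ we can write
\[
\int e^{zt}\psi(t)\dd t=c_0z^\ell e^{\kappa_1z}\big(1+\kappa z^n+O(z^{n+1})\big)
\]
with $c_0\neq0$, $\kappa\neq0$ and $n\geq2$. Indeed, the left side tends to zero at both ends of the imaginary axis, so it is not equal to $c_0z^\ell e^{\kappa_1z}$. With $F=f^{(\ell)}$, Taylor's formula gives
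\[
c_0^{-1}a^{-\ell}u_f(b,a)=F(b+\kappa_1a)+\kappa a^nF^{(n)}(b)+O(a^{n+1}),
\]
and similarly for $G=g^{(\ell)}$.

We compare powers of $a$ in $|u_f|^2=|u_g|^2$. The lowest order gives $|F|=|G|$ on $\R$. Hence $F'/F-G'/G$, which is not identically zero, is purely imaginary on $\R$. The next order gives $\re[\kappa_1(F'/F-G'/G)]=0$, so $\kappa_1$ is real. We may therefore replace $b$ by $b-\kappa_1a$, and the terms of order $n$ then give the second identity in \eqref{eq:ode}. By Proposition~\ref{prop:entire}, $f$ and $g$ are linearly dependent, a contradiction.
\end{proof}

\begin{ex}
Let $\phi$ be the Haar wavelet or a Daubechies wavelet, and let $\mathcal H$ be the Hilbert transform. For $f\in L^2(\R)$ we have $\W_{\phi+i\mathcal H\phi}f=\W_\phi(f+i\mathcal Hf)$. Thus the scalogram for the progressive wavelet $\phi+i\mathcal H\phi$ determines the analytic representation $f+i\mathcal Hf$ up to a global phase, as the Cauchy scalogram does in \cite{MW}.
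\end{ex}

\subsection{Sampled wavelet sign retrieval}
The lattice theorem of \cite{ABW2} has no counterpart for compactly supported wavelets, however many of them are used.

\begin{prop}\label{prop:lattice}
Let $\phi_1,\dots,\phi_N\in L^2(\R,\R)$ have compact support, and let $\alpha>1$ and $\beta>0$. Then there are $f,g\in L^2(\R,\R)$ with $f\neq\pm g$ such that $|\W_{\phi_i}f|=|\W_{\phi_i}g|$ on $\{(\alpha^m\beta n,\alpha^m)\}_{m,n\in\mathbb Z}$ for all $i$.
\end{prop}
\begin{proof}
The samples are inner products with the functions $U^m\phi_i(\cdot-\beta n)$, where $Uh=\alpha^{-1/2}h(\cdot/\alpha)$. Apart from finitely many exceptions $\eta_1,\dots,\eta_K$, each $\phi_i(\cdot-\beta n)$ vanishes on one side of $0$. On $L^2(\R_+)$, the operator $U$ is a bilateral shift of infinite multiplicity, so finitely many orbits cannot span the space. Hence some non-zero $h_1$ supported in $[0,\infty)$ is orthogonal to all $U^m\eta_k$, and we may take it real-valued. Let $h_2\neq0$ be real-valued and supported in $(-\infty,0]$. Every sample vanishes for $h_1$ or for $h_2$, so $f=h_1+h_2$ and $g=h_1-h_2$ are as required.
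\end{proof}

\begin{rmk}
We do not know whether positive scales suffice in Theorem~\ref{thm:sign} for wavelets outside the cases (a)--(d). We also leave open whether Theorem~\ref{thm:phase} extends from $\Hp$ to all of $L^2(\R)$ when all scales are given and $\phi$ is not a multiple of a real-valued function.
\end{rmk}

\end{document}
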